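\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{main}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}

\newcommand\qbin[3]{\left[\begin{matrix} #1 \\ #2 \end{matrix}\right]_{#3}}
\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\vep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\oS}{\overline{\mathcal{S}}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
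\newcommand{\GU}{\mathrm{GU}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Or}{\mathrm{O}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\nul}{null}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator*{\avg}{avg}

\title[Factorizations of Singer cycles in classical groups]{Counting factorizations of Singer cycles in unitary, symplectic, and orthogonal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the reflection factorizations of an irreducible element of a finite unitary, symplectic, or orthogonal group, in every characteristic. A Singer cycle of order $h$ on a space of dimension $N$ has exactly $h^{N-1}$ shortest factorizations, as conjectured by Lewis and Vinroot. We also give formulae for any number of reflections, for reflections in prescribed conjugacy classes (proving a second conjecture of Lewis and Vinroot), and for arbitrary factors whose fixed spaces have prescribed dimensions. One argument covers all three families. It uses Gauss sums and the Steinberg representation in place of character tables.
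\end{abstract}

\maketitle
\tableofcontents

A \defn{reflection} is a non-identity invertible linear map that fixes a hyperplane pointwise. A linear map is \defn{irreducible} if it stabilizes no proper nonzero subspace, and a \defn{Singer cycle} in a finite matrix group is an irreducible element of largest order. Our starting point is the following $q$-analogue of the Hurwitz--D\'enes count of shortest factorizations of a long cycle into transpositions. It is due to Lewis, Reiner, and Stanton for $\GL_N(q)$, and to Lewis and Vinroot in the remaining cases.

\begin{theorem*}[\cite{LRS,LV}]
Suppose that $\SL_N(q)\le G\le\GL_N(q)$ or $\SU_N(q)\le G\le\GU_N(q)$, and that $G$ has a Singer cycle $c$ of order $h$. Then $c$ has $h^{N-1}$ factorizations into $N$ reflections of $G$.
\end{theorem*}

Both papers also count longer factorizations. By work of Huppert \cite{Huppert}, the full isometry groups of nondegenerate forms in dimension $N\ge2$ that contain irreducible elements are $\GU_N(q)$ for $N$ odd, and $\Sp_N(q)$ and $\Or^-_N(q)$ for $N=2n$. Lewis and Vinroot conjectured that the count $h^{N-1}$ persists in the last two families \cite[\S3.4]{LV}. Their method was not available there, since it needs explicit character values and a description of the characters that are nonzero at $c$.

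We prove this conjecture, and determine the answer for all lengths and all irreducible elements. \emph{Throughout, $q$ is any prime power, $N\ge2$, $G$ is one of the groups in the table below, and $c$ is any irreducible element of $G$.}
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c|c|c|c}
G & Q & h & \UU & s & \kappa\\ \hline
\GU_N(q),\ N\text{ odd} & q^2 & q^N+1 & \{(-q)^j: 0\le j<N\} & h/(q+1) & q+1\\
\Sp_{2n}(q) & q & q^n+1 & \{1,\pm q,\ldots,\pm q^{n-1},q^n\} & h & \gcd(2,q-1)\\
\Or^-_{2n}(q) & q & q^n+1 & \{\pm1,\pm q,\ldots,\pm q^{n-1}\} & 0 & \gcd(2,q-1)
\end{array}
\]
Here $Q$ is the order of the field of scalars, $h$ is the order of a Singer cycle, $\UU$ is a set of $N$ integers with sum $s$, and $\kappa$ is the number of conjugacy classes of reflections. We write $H_j$ and $e_j$ for the complete homogeneous and elementary symmetric polynomials, with $H_j=0$ for $j<0$.

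\begin{main}\label{main:length}
The number $F_\ell$ of factorizations of $c$ into $\ell$ reflections of $G$ satisfies
\[
\sum_{\ell\ge0}F_\ell\, x^\ell=\frac{h^{N-1}x^N}{(1+sx)\prod_{u\in\UU}\bigl(1-(hu-s)x\bigr)}.
\]
Equivalently, $F_\ell=\sum_{i}\binom{\ell}{i}(-s)^ih^{\ell-i-1}H_{\ell-i-N}(\UU)$. In particular, the shortest factorizations have length $N$, and there are $h^{N-1}$ of them.
\end{main}

For unitary Singer cycles this is the formula of \cite{LV}. In $\Or^-_{2n}(q)$ it says that $F_{N+2j}=h^{N+2j-1}\qbin{n+j-1}{j}{q^2}$, where the bracket is a Gaussian binomial coefficient.

Our second result fixes the conjugacy class of every factor. For $q$ odd, let $\eta$ be the quadratic character of $\FF_q^\times$.

\begin{main}\label{main:classes}
Let $\mathcal C_1,\ldots,\mathcal C_\ell$ be conjugacy classes of reflections of $G$. If $G$ is orthogonal, let $m=0$; otherwise, let $m$ be the number of $i$ for which $\mathcal C_i$ consists of transvections. Put
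\[
S_{\ell,m}=\sum_{i=0}^m(-1)^i\binom mi H_{\ell-i-N}(\UU).
\]
The number of factorizations $c=t_1\cdots t_\ell$ with $t_i\in\mathcal C_i$ is as follows.
\begin{enumerate}[(a)]
\item Suppose that $G$ is not symplectic with $q$ odd. The number is $(h/\kappa)^{\ell-1}S_{\ell,m}$, provided that the determinants (unitary case) or spinor norms (orthogonal case, $q$ odd) of the $\mathcal C_i$ multiply to that of $c$. Otherwise it is $0$.
\item Suppose that $G=\Sp_{2n}(q)$ with $q$ odd. Label the two classes of transvections by $\pm1$, and let $\eta_i$ be the label of $\mathcal C_i$. The number is
\[
\frac{h^{\ell-1}}{2^\ell}\Biggl(S_{\ell,\ell}+(-1)^\ell\,\eta(\det(1-c))\sum_{j\ge0}e_{N+2j}(\eta_1,\ldots,\eta_\ell)\,\bigl(\eta(-1)q\bigr)^j\qbin{n+j-1}{j}{q^2}\Biggr).
\]
\end{enumerate}
\end{main}

In the unitary case $H_{j-N}(\UU)=\qbin{j-1}{N-1}{-q}$ for $j\ge N$, so part (a) is the formula conjectured in \cite[\S3.1]{LV}.

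Our third result allows factors other than reflections. Write $\rho(g)=\rk(g-1)$.

\begin{main}\label{main:ranks}
Let $k_1,\ldots,k_m$ be positive integers with sum $N$. The number of factorizations $c=g_1\cdots g_m$ in $G$ with $\rho(g_i)=k_i$ is
\[
h^{m-1}\,Q^{\frac12\sum_i(k_i-1)(N-k_i)}.
\]
\end{main}

This is a special case of Theorem~\ref{thm:ranks}, which puts no condition on the sum of the $k_i$. The corresponding problems for $\GL_N(q)$ were solved by Huang, Lewis, and Reiner \cite{HLR} and by Lewis and Morales \cite{LM}.

The proofs run as follows. We parametrize isometries by their Wall forms \cite{Wall}, a tool suggested for this problem in \cite[\S3.4]{LV}; see also \cite{BW,MP}. A Fourier transform then moves the count to an auxiliary space $W$. There $c$ enters only through the number $1-h$, which is substituted into a polynomial. We identify this polynomial by evaluating it at large powers of $Q$, where it is the trace of an explicit operator. The outcome is a substitute (Theorem~\ref{thm:sparse}) for the character sparsity used in \cite{LRS,LV}.

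Several ideas are borrowed. The passage to $W$ is a form of Howe duality. The operators and subspaces of Section~\ref{sec:operators} are modelled on those of Gross, Nezami, and Walter \cite{GNW} and of Montealegre-Mora and Gross \cite{MG}, who decompose oscillator representations in a stable range; see also \cite{GH,Kriz}. We prove what we need directly, since we must include characteristic $2$. Determining a generating function from the absence of short factorizations is an idea used by Douvropoulos \cite{Dou}, and expressing central characters as polynomials in one eigenvalue follows \cite{HLR}.

Section~\ref{sec:background} collects background, Section~\ref{sec:proofs} contains the proofs, and Section~\ref{sec:remarks} gives some consequences and open questions.

\section{Background}\label{sec:background}

We write $\avg$ for the average over a finite set, $\one_P$ for the indicator of a statement $P$, and $\nul B$ for the dimension of the kernel of $B$. We put $r=h-1=Q^{N/2}$.

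\subsection{Formed spaces}

Let $\FF$ be the field with $Q$ elements. Put $\bar a=a^q$ in the unitary case and $\bar a=a$ otherwise, and let $B^*$ be the conjugate transpose of a matrix $B$. Each \defn{type} of group has a sign $\vep$ and additive groups $\NN_k$ of $k\times k$ \defn{null matrices}. It also has a \defn{dual type}, whose data carry primes.
\[
\begin{array}{l|c|l|c|l}
\text{type} & \vep & \NN_k & \vep' & \NN'_k\\ \hline
\text{unitary} & -1 & \text{Hermitian} & +1 & \text{skew-Hermitian}\\
\text{symplectic} & -1 & \text{symmetric} & +1 & \text{alternating}\\
\text{orthogonal} & +1 & \text{alternating} & -1 & \text{symmetric}
\end{array}
\]
Thus duality exchanges the symplectic and orthogonal types. Put $\Lambda=\NN_1$ and $\Lambda'=\NN'_1$. Then $|\Lambda||\Lambda'|=Q$ and $|\NN_k|=|\Lambda|^kQ^{\binom k2}$.

Write $A\equiv A'$ if $A-A'$ is null. If $B$ is null, then $B+\vep B^*=0$ and every $P^*BP$ is null. Moreover $C\equiv\vep C^*$ for every square matrix $C$.

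A \defn{formed space} is a space $V=\FF^N$ with a matrix $\beta$, given up to $\equiv$, such that $J=\beta+\vep\beta^*$ is invertible. An \defn{isometry} is a matrix $g$ with $g^*\beta g\equiv\beta$. In the unitary and symplectic types this says that $g$ preserves $J$. In the orthogonal type it says that $g$ preserves the quadratic form $x^*\beta x$. We therefore obtain the usual classical groups in every characteristic \cite{Taylor}, and we take $G$ to be the isometry group of $V$.

We view $\bv\in V^k$ as an $N\times k$ matrix. Its span $I$ is \defn{totally singular} if $\bv^*\beta\bv\equiv0$. In that case $V_I=I^\perp/I$ is a formed space, where $\perp$ refers to $J$.

All of this applies equally to the dual type. The letter $W$ will always denote a formed space of the dual type, with dimension $d$, matrices $\beta'$ and $J'=\beta'-\vep\beta'^*$, and isometry group $G(W)$. Congruences involving $\beta'$ are modulo $\NN'_k$. The letter $I$ will range over the totally singular subspaces of $W$, including $0$.

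\subsection{The Steinberg character}

If $g\in G(W)$ stabilizes $I$, let $g_I$ be the induced isometry of $W_I$. Define class functions $\sigma_W$ on $G(W)$ recursively by
\begin{equation}\label{eq:sigma}
\sum_{I:\ gI=I}\sigma_{W_I}(g_I)=1.
\end{equation}

\begin{prop}\label{prop:steinberg}
Up to sign, $\sigma_W$ is an irreducible character of $G(W)$. In particular $\sigma_W(1)\ne0$.
\end{prop}

\begin{proof}
Unwinding \eqref{eq:sigma} gives $\sigma_W(g)=\sum(-1)^i$, summed over the chains $0\ne I_1\subsetneq\cdots\subsetneq I_i$ of $g$-stable totally singular subspaces, with $i\ge0$. By the Solomon--Tits theorem, the poset of nonzero totally singular subspaces has reduced homology in a single degree, and this homology is irreducible. (It affords the Steinberg representation, or for an orthogonal group an extension of the Steinberg representation of the special orthogonal subgroup; see \cite[\S66]{CR}.) Now apply the Hopf trace formula.
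\end{proof}

Applying \eqref{eq:sigma} to $W_{I_0}$ shows that $\sum_{I\supseteq I_0}\sigma_{W_I}(1)=1$ for each totally singular $I_0$. Counting the pairs $(I,\bw)$ with $\bw\in I^k$ therefore gives
\begin{equation}\label{eq:tuples}
\sum_I\sigma_{W_I}(1)\,|I|^k=\#\{\bw\in W^k:\bw^*\beta'\bw\equiv0\}.
\end{equation}

\subsection{Wall forms}

Call $(\bv,A)$ a \defn{pair of size $k$} for $V$ if $\bv\in V^k$ and $A\equiv\bv^*\beta\bv$. The rule $C\equiv\vep C^*$ gives, for all matrices $x,\mu$ of suitable sizes,
\begin{equation}\label{eq:wall}
(x+\bv\mu)^*\beta(x+\bv\mu)-x^*\beta x\equiv\mu^*(\bv^*\beta\bv\mu+\bv^*Jx).
\end{equation}
For a pair $(\bv,A)$, the right side is null whenever $A\mu+\bv^*Jx=0$. So if $A$ is invertible, then
\[
g(\bv,A)=1-\bv A^{-1}\bv^*J
\]
is an isometry. We have $\rho(g(\bv,A))\le k$, with equality exactly when the columns of $\bv$ are independent.

Conversely, let $g\in G$ and let $\bv$ be a basis of $\im(1-g)$. Since $\ker(1-g)=\im(1-g)^\perp$, we have $1-g=\bv A^{-1}\bv^*J$ for a unique invertible $A$. Taking $x=1$ and the surjective map $\mu=-A^{-1}\bv^*J$ in \eqref{eq:wall} shows that $(\bv,A)$ is a pair. The matrix $A$ is the \defn{Wall form} of $g$ \cite{Wall}.

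For $A\in\GL_k(\FF)$, define the central element
\[
Y_A=\sum_{\bv:\ \bv^*\beta\bv\equiv A}g(\bv,A)\in\CC G,
\]
with $Y_A=1$ when $k=0$. Given $A_1,A_2$, write $A(C)=\left[\begin{smallmatrix}A_1&C\\0&A_2\end{smallmatrix}\right]$.

\begin{prop}\label{prop:Y}
The elements $Y_A$ span the center of $\CC G$, and $Y_{A_1}Y_{A_2}=\sum_CY_{A(C)}$.
\end{prop}

\begin{proof}
Let $A$ be a Wall form of $g$. By Witt's theorem, the independent tuples $\bv$ with $\bv^*\beta\bv\equiv A$ form one $G$-orbit. Hence $Y_A$ is a positive multiple of the class sum of $g$, plus terms of smaller $\rho$. The first claim follows by induction on $\rho$.

For the second, $((\bv_1,\bv_2),A(C))$ is a pair exactly when both $(\bv_i,A_i)$ are pairs and $C=\bv_1^*J\bv_2$. In that case, inverting $A(C)$ shows that $g((\bv_1,\bv_2),A(C))=g(\bv_1,A_1)g(\bv_2,A_2)$.
\end{proof}

The reflections are the elements $g(v,a)$ with $v\ne0$ and $a\in\FF^\times$, and every $a$ occurs. The pairs giving the same reflection as $(v,a)$ are the $(v\alpha,\bar\alpha a\alpha)$ with $\alpha\in\FF^\times$. So the classes of reflections are indexed by the group $\Gamma=\FF^\times/\{\bar\alpha\alpha\}$, which has order $\kappa$.

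Let $Z_a$ be the class sum indexed by $a$, and let $Z$ be the sum of all reflections. Then $Y_a=\kappa Z_a+\one_{a\in\Lambda}$, the last term coming from $v=0$. It is convenient to renormalize:
\begin{equation}\label{eq:XL}
X_a=\frac{Y_a+r\one_{a\in\Lambda}}{h}=\frac\kappa hZ_a+\one_{a\in\Lambda},
\qquad
L=\avg_{a\in\FF^\times}X_a=\frac{Z+s}{h}.
\end{equation}
The last equality holds because $s=h(|\Lambda|-1)/(Q-1)$ in each type.

\subsection{Irreducible elements}\label{sec:irreducible}

Since $c-1$ is invertible, we may and do take $\beta$ to be the Wall form of $c$ in the standard basis. Then
\[
c=1-\beta^{-1}J=-\vep\beta^{-1}\beta^*,\qquad c^*\beta c=\beta.
\]
The algebra $\LL=\FF[c]$ is a field of order $Q^N=r^2$. The map $x\mapsto\bar x=\beta^{-1}x^*\beta$ is an involution of $\LL$. It extends the involution of $\FF$ and sends $c$ to $c^{-1}\ne c$, so its fixed field has order $r$.

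Identify $V$ with $\LL$. The form $\beta$ becomes $(x,x')\mapsto\Tr_{\LL/\FF}(\gamma\bar xx')$ for some $\gamma\in\LL^\times$, and $\beta^*$ corresponds in the same way to $\bar\gamma$. Hence $\bar\gamma=-\vep c\gamma$.

The centralizer of $c$ in $G$ is $\{x\in\LL:\bar xx=1\}$, which is cyclic of order $r+1=h$. Its generators are irreducible, so Singer cycles indeed have order $h$.

\subsection{Gauss sums}

Fix a nontrivial additive character of the prime field, and let $\psi$ be its composite with the trace from $\FF$. The groups $\NN_k$ and $\NN'_k$ are each other's annihilators under $(B,M)\mapsto\psi(\tr BM)$.

Until Section~\ref{sec:odd}, orthogonal spaces $W$ are assumed to have even dimension. Define
\[
u_W=\begin{cases}(-q)^d&\text{if $W$ is unitary},\\
\pm q^{d/2}&\text{if $W$ is orthogonal of type $\pm$},\\
\pm q^{d/2}&\text{if $W$ is symplectic}.\end{cases}
\]
In the last case we allow both signs: the sign is regarded as part of the data of $W$, and it is inherited by $W_I$. In all cases $u_W^2=|W|$ and $u_W=|I|\,u_{W_I}$.

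\begin{lemma}\label{lem:gauss}
\begin{enumerate}[(a)]
\item For $B\in\NN_k$, we have $\avg_{\bw\in W^k}\psi(\tr B\bw^*\beta'\bw)=u_W^{-\rk B}$. Consequently, for every $k\times k$ matrix $B$, averaging over the pairs for $W$ gives
\begin{equation}\label{eq:gauss}
\avg_{(\bw,M)}\psi(\tr BM)=\one_{B\in\NN_k}\,u_W^{-\rk B}.
\end{equation}
\item For every $k\times k$ matrix $M$ over $\FF$,
\[
\avg_{\bv\in V^k}\psi(-\tr M\bv^*\beta\bv)=(-r)^{-\rk(M-\vep cM^*)},
\]
where $c$ is regarded as a scalar in $\LL$.
\end{enumerate}
\end{lemma}

\begin{proof}
A nontrivial additive character of $\FF_t$, applied to a Hermitian form of rank $j$ over $\FF_{t^2}$, has average $(-t)^{-j}$. This follows by diagonalizing the form, since the norm takes each nonzero value $t+1$ times.

(a) Both sides are multiplicative over orthogonal sums of spaces $W$. For a hyperbolic plane, the average is that of $\psi(xBx'^*)$ over rows $x,x'\in\FF^k$, namely $Q^{-\rk B}$. For a unitary line, or for the anisotropic orthogonal plane $\FF_{q^2}$ with its norm form, we obtain a Hermitian form of rank $\rk B$ over $\FF_{q^2}$. Every $W$ is a sum of such pieces. The sign attached to a symplectic $W$ is immaterial, because alternating matrices have even rank. For \eqref{eq:gauss}, average first over the coset $\bw^*\beta'\bw+\NN'_k$.

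(b) Regard $\bv$ as a row vector over $\LL$. Taking the trace from $\LL$ to its subfield of order $r$ turns the argument of the character into the Hermitian form with matrix $-(\gamma M+\bar\gamma M^*)=-\gamma(M-\vep cM^*)$.
\end{proof}

\subsection{Enumeration: the center of the group algebra}

Write $[c]z$ for the coefficient of $c$ in $z\in\CC G$. For an irreducible character $\chi$, let $\omega_\chi(z)=\chi(z)/\chi(1)$. The $\omega_\chi$ are linearly independent, and they are all of the unital homomorphisms from the center of $\CC G$ to $\CC$. Frobenius's formula states that, for central $z$,
\begin{equation}\label{eq:frobenius}
[c]z=\sum_\chi m_\chi\,\omega_\chi(z),\qquad m_\chi=\frac{\chi(1)\chi(c^{-1})}{|G|}.
\end{equation}
Let $R_k$ be the sum of all $g\in G$ with $\rho(g)=k$, so that $R_1=Z$. Define
\[
D(x)=\sum_{k=0}^NR_k\,x^{N-k},\qquad
\Psi_x(z)=[c]\bigl(zD(x)\bigr)=\sum_{g\in G}\bigl([g]z\bigr)\,x^{\nul(g-c)}.
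\]
Since $\rho$ is subadditive and $\rho(c)=N$, a product of fewer than $N$ reflections cannot equal $c$.

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Passing to the dual type}

If $(\bw,M)$ is a pair for $W$, then
\begin{equation}\label{eq:gram}
M-\vep M^*=\bw^*J'\bw.
\end{equation}
Let $\nu(M)$ be the nullity of $M-\vep\zeta M^*$ when $\zeta$ is an indeterminate.

\begin{lemma}\label{lem:generic}
Let $(\bw,M)$ be a pair of size $k$ for $W$, and let $\zeta$ be algebraic of degree $j\ge2$ over $\FF$. Then $\nul(M-\vep\zeta M^*)=\nu(M)$ in each of the following cases: $j>k$; $j>d$; or $j=d$ and $W$ has no irreducible isometry.
\end{lemma}

\begin{proof}
The first case holds because all minors have degree at most $k$ in $\zeta$. For the others, let
\[
\mathcal R=\{(x,\mu)\in W\oplus\FF^k:M\mu+\bw^*J'x=0\},
\]
with maps $\pi_1(x,\mu)=x$ and $\pi_2(x,\mu)=x+\bw\mu$ to $W$. Extend scalars to a field containing $\zeta\ne1$, which may be transcendental. The equation $\pi_1=\zeta\pi_2$ says that $x=\zeta(1-\zeta)^{-1}\bw\mu$. By \eqref{eq:gram}, the equation defining $\mathcal R$ then becomes $(M-\vep\zeta M^*)\mu=0$. Hence
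\begin{equation}\label{eq:pencil}
\nul(\pi_1-\zeta\pi_2)=\nul(M-\vep\zeta M^*).
\end{equation}

Choose a largest minor of $\pi_1-\zeta\pi_2$ that is nonzero as a polynomial. Its size, and hence its degree, is at most $d$. If the nullity jumps at our algebraic $\zeta$, then this minor vanishes there. This forces $j=d$, and the minor has size $d$ and is a constant multiple of the minimal polynomial of $\zeta$. On the subspace spanned by the corresponding $d$ basis vectors of $\mathcal R$, both $\pi_i$ are then invertible, and $\pi_1\pi_2^{-1}$ has irreducible characteristic polynomial. This map is an isometry by \eqref{eq:wall}, contrary to hypothesis.
\end{proof}

Call $W$ \defn{small} if $d<N$, or if $d=N$ and $W$ is orthogonal of plus type. In the latter case $W$ has no irreducible isometry \cite{Huppert}. Comparison with the table shows that $W\mapsto u_W$ is a bijection from the isomorphism classes of small spaces to $\UU$. If $W$ is small, so is every $W_I$.

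For $A\in\GL_k(\FF)$, define a polynomial in $y$, which does not depend on $V$ or $c$, by
\[
\Phi_W(A;y)=(u_Wy)^k\avg_{(\bw,M)}\psi(\tr AM)\,y^{\nu(M)}.
\]

\begin{prop}\label{prop:duality}
If $k<N$ or $W$ is small, then $\Psi_{u_W}(Y_A)=\Phi_W(A;-r)$.
\end{prop}

\begin{proof}
For $\bv\in V^k$, put $B=A-\bv^*\beta\bv$, so that $(\bv,A)$ is a pair exactly when $B$ is null. For such a pair,
\[
g(\bv,A)-c=(1-\bv A^{-1}\bv^*\beta)\,\beta^{-1}J.
\]
Since $1-PP'$ and $1-P'P$ always have the same nullity,
\begin{equation}\label{eq:nullity}
\nul\bigl(g(\bv,A)-c\bigr)=\nul(1-A^{-1}\bv^*\beta\bv)=\nul B.
\end{equation}
With $u=u_W$, equation \eqref{eq:gauss} now gives
\[
\Psi_u(Y_A)=u^k\sum_{\bv\in V^k}\one_{B\in\NN_k}\,u^{-\rk B}
=u^k\avg_{(\bw,M)}\psi(\tr AM)\sum_{\bv\in V^k}\psi(-\tr M\bv^*\beta\bv).
\]
The scalar $c$ has degree $N$ over $\FF$. By Lemmas~\ref{lem:gauss}(b) and~\ref{lem:generic}, the inner sum is $r^{2k}(-r)^{\nu(M)-k}=(-r)^{k+\nu(M)}$.
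\end{proof}

\subsection{An operator model}\label{sec:operators}

We now evaluate $\Phi_W(A;y)$ at other values of $y$. Let $\KK=\FF(\xi)$ be any finite extension of degree greater than $d+1$ whose order exceeds the number of totally singular subspaces of $W$. Let $\cS=\cS(W)$ be the space of complex functions on $W\otimes\KK$, with its standard inner product. For $g\in G(W)$ and a pair $(\bw,M)$, define
\[
(\Xi f)(x)=f(\xi x),\qquad (gf)(x)=f(gx),\qquad
(T_{\bw,M}f)(x)=\sum_{\substack{\mu\in\KK^k\\ M\mu+\bw^*J'x=0}}f(x+\bw\mu).
\]
The second formula is a right action of $G(W)$, and $\Xi$ commutes with the other operators. For $A\in\GL_k(\FF)$, put
\[
T_A=(u_W|\KK|)^k\avg_{(\bw,M)}\psi(\tr AM)\,T_{\bw,M}.
\]
The trace of $T_{\bw,M}\Xi$ counts the points of $\mathcal R\otimes\KK$ at which $\pi_1=\xi\pi_2$. By \eqref{eq:pencil} and Lemma~\ref{lem:generic}, it is $|\KK|^{\nu(M)}$. Also, $\xi^{-1}$ has too large a degree to be an eigenvalue of any $g\in G(W)$. Therefore
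\begin{equation}\label{eq:traces}
\tr(T_A\Xi)=\Phi_W(A;|\KK|),\qquad\tr(g\Xi)=1.
\end{equation}

Let $\cS_I$ consist of the functions that are supported on $I^\perp\otimes\KK$ and invariant under translation by $I\otimes\KK$. We identify $\cS_I$ with $\cS(W_I)$. Put $\oS(W)=\cS/\sum_{I\ne0}\cS_I$.

\begin{lemma}\label{lem:filtration}
Let $\mathcal F_i=\sum_{\dim I\ge i}\cS_I$. The natural map $\bigoplus_{\dim I=i}\oS(W_I)\to\mathcal F_i/\mathcal F_{i+1}$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $\cS_I^\circ$ be the orthogonal complement of $\sum_{I'\supsetneq I}\cS_{I'}$ in $\cS_I$. By downward induction, $\mathcal F_i=\sum_{\dim I\ge i}\cS_I^\circ$. So it suffices to show that the sum of all the $\cS^\circ_I$ is direct. We claim that, for $I\ne I'$, $f\in\cS_I^\circ$, and $f'\in\cS_{I'}^\circ$,
\[
|\langle f,f'\rangle|\le|\KK|^{-1}\|f\|\,\|f'\|.
\]

The orthogonal projection $P_I$ onto $\cS_I$ restricts a function to $I^\perp\otimes\KK$ and then averages over $I\otimes\KK$. If $I\perp I'$, then $I+I'$ is totally singular and $P_{I'}P_I=P_{I+I'}$. We may assume that $I'\not\subseteq I$. Then $P_{I'}f=P_{I+I'}f=0$, so $\langle f,f'\rangle=0$.

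Otherwise, choose $w\in I$ and $w'\in I'$ that are not orthogonal, and let $W_0=\{w,w'\}^\perp$. The supports of $f$ and $f'$ meet only inside $W_0\otimes\KK$. Now $w^\perp=\FF w\oplus W_0$, and $f$ is supported on $w^\perp\otimes\KK$ and invariant under $w\otimes\KK$. So the restriction of $f$ to $W_0\otimes\KK$ has squared norm $\|f\|^2/|\KK|$. The same holds for $f'$, and the claim follows from the Cauchy--Schwarz inequality.

Finally, suppose that $\sum_If_I=0$ with $f_I\in\cS_I^\circ$. Take the inner product with a term of largest norm. There are fewer than $|\KK|$ terms, so the claim forces that norm to be zero.
\end{proof}

\begin{lemma}\label{lem:T}
The operators $T_A$ have the following properties.
\begin{enumerate}[(a)]
\item We have $\sum_CT_{A(C)}=T_{A_2}T_{A_1}$.
\item The operator $T_A$ preserves $\cS_I$, and acts there as the operator $T_A$ for $W_I$.
\item There is a polynomial $t_A(y)$, with coefficients in the center of $\CC G(W)$ and independent of $\KK$, such that $T_A$ acts on $\oS(W)$ as $t_A(|\KK|)$.
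\end{enumerate}
\end{lemma}

\begin{proof}
(a) A pair $((\bw_1,\bw_2),M)$ amounts to two pairs $(\bw_i,M_{ii})$, of sizes $k_i$, together with an arbitrary block $M_{21}$. Summing $\psi(\tr A(C)M)$ over $C$ forces $M_{21}=0$. It also contributes a factor $Q^{k_1k_2}$, which cancels the proportion of pairs with $M_{21}=0$. For these pairs $M_{12}=\bw_1^*J'\bw_2$, and the definition gives $T_{\bw,M}=T_{\bw_2,M_{22}}T_{\bw_1,M_{11}}$.

(b) By induction we may assume that $I=\FF w_0$ is a line. Let $f\in\cS_I$. For a row vector $\tau\in\FF^k$, the substitution
\[
(\bw,M)\longmapsto(\bw+w_0\tau,\ M+\tau^*w_0^*J'\bw)
\]
takes pairs to pairs and does not change the row $w_0^*J'\bw$.

It also does not change $T_{\bw,M}f$. Indeed, the value $f(x+\bw\mu)$ is unchanged. The expression $M\mu+\bw^*J'x$ changes by $\tau^*w_0^*J'(x+\bw\mu)$, which is zero whenever $f(x+\bw\mu)\ne0$.

On the other hand, $\psi(\tr AM)$ is multiplied by $\psi(w_0^*J'\bw A\tau^*)$. Since $A$ is invertible, averaging over $\tau$ removes all pairs except those whose columns lie in $I^\perp$. These form a proportion $Q^{-k}$ of all pairs, and they map with equal fibers onto the pairs for $W_I$. Each acts on $f$ as its image does. As $u_W=Q\,u_{W_I}$, the normalizations agree.

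(c) Suppose first that some $\mu_0\in\ker M^*$ has $w_0=\bw\mu_0\ne0$. Then $w_0$ is singular, because $w_0^*\beta'w_0\equiv\mu_0^*M\mu_0=0$. Multiplying the equation $M\mu+\bw^*J'x=0$ by $\mu_0^*$ gives $w_0^*J'x=0$. By \eqref{eq:gram}, this equation is also preserved by $(x,\mu)\mapsto(x+w_0\alpha,\mu-\mu_0\alpha)$ for $\alpha\in\KK$. So the image of $T_{\bw,M}$ lies in $\cS_{\FF w_0}$, and the pair contributes nothing on $\oS(W)$.

Otherwise $\bw$ vanishes on $\ker M^*$, and \eqref{eq:gram} gives $\ker M=\ker M^*$. The pair then descends to a pair $(\tilde\bw,\tilde M)$ on $\FF^k/\ker M$ with $\tilde M$ invertible, and $T_{\bw,M}=|\KK|^{\nul M}g(\tilde\bw,\tilde M)$. So we may take
\[
t_A(y)=(u_Wy)^k\avg_{(\bw,M)}\one_{\bw(\ker M^*)=0}\,\psi(\tr AM)\,y^{\nul M}\,g(\tilde\bw,\tilde M).
\]
This is central because $G(W)$ permutes the pairs with a given $M$.
\end{proof}

Define the polynomial $\omega_W(A;y)=\sigma_W(t_A(y))/\sigma_W(1)$. It equals $1$ when $k=0$.

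\begin{prop}\label{prop:expansion}
As polynomials in $y$,
\[
\Phi_W(A;y)=\sum_I\sigma_{W_I}(1)\,\omega_{W_I}(A;y)
\quad\text{and}\quad
\sum_C\omega_W(A(C);y)=\omega_W(A_1;y)\,\omega_W(A_2;y).
\]
\end{prop}

\begin{proof}
Infinitely many fields $\KK$ are allowed, and a field allowed for $W$ is allowed for every $W_I$. So it suffices to take $y=|\KK|$.

An element $g\in G(W)$ permutes the summands in Lemma~\ref{lem:filtration}. Hence \eqref{eq:traces} gives
\[
1=\sum_{I:\ gI=I}\tr\bigl(g_I\Xi\mid\oS(W_I)\bigr).
\]
Comparing with \eqref{eq:sigma} and inducting on $d$, we find that $\tr(g\Xi\mid\oS(W))=\sigma_W(g)$. By Lemma~\ref{lem:T}(c), it follows that $\tr(T_A\Xi\mid\oS(W))=\sigma_W(1)\,\omega_W(A;y)$. The first identity now follows from \eqref{eq:traces} and Lemmas~\ref{lem:filtration} and~\ref{lem:T}(b).

Since $\Xi$ commutes with $G(W)$, the function $g\mapsto\tr(g\Xi\mid\oS(W))$ is a linear combination of the irreducible characters occurring in $\oS(W)$. So the irreducible character $\pm\sigma_W$ of Proposition~\ref{prop:steinberg} occurs there. On its isotypic component, $T_A$ acts as the scalar $\omega_W(A;y)$. The second identity therefore follows from Lemma~\ref{lem:T}(a).
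\end{proof}

\subsection{Sparse character values on irreducible elements}

We now set $y=-r$ and write $\omega_W(A)=\omega_W(A;-r)$. Propositions~\ref{prop:Y}, \ref{prop:duality}, and~\ref{prop:expansion} combine to give
\begin{equation}\label{eq:master}
\Psi_{u_W}(Y_{A_1}\cdots Y_{A_m})=\sum_I\sigma_{W_I}(1)\prod_{i=1}^m\omega_{W_I}(A_i),
\end{equation}
provided that $W$ is small or the sizes of the $A_i$ sum to less than $N$.

Put
\[
\lambda_W=\frac{r}{|\Lambda'|\,u_W},\qquad\text{so that}\qquad\lambda_{W_I}=|I|\,\lambda_W.
\]
The number $r/|\Lambda'|$ is $q^{N-1}$, $q^n$, or $q^{n-1}$ in the three rows of the table. So $W\mapsto\lambda_W$ is again a bijection from the small spaces to $\UU$.

\begin{lemma}\label{lem:rank one}
For $a\in\FF^\times$, we have $\omega_W(a)=h\lambda_W-r\one_{a\in\Lambda}$.
\end{lemma}

\begin{proof}
For a scalar $M$ we have $\nu(M)=\one_{M=0}$. There are $|W||\Lambda'|$ pairs of size $1$. The number with $M=0$ is the number $n_0$ of singular vectors, including $0$. Hence
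\begin{equation}\label{eq:rank one}
\Phi_W(a;-r)=-r\,u_W\avg_{(w,M)}\psi(aM)+\frac{rh\,u_W\,n_0}{|W||\Lambda'|}.
\end{equation}
By \eqref{eq:gauss}, this is $-r\one_{a\in\Lambda}+h\lambda_Wn_0$. By \eqref{eq:sigma} and \eqref{eq:tuples}, it equals
\[
\sum_I\sigma_{W_I}(1)\bigl(h\lambda_{W_I}-r\one_{a\in\Lambda}\bigr).
\]
Compare with Proposition~\ref{prop:expansion} and induct on $d$, using $\sigma_W(1)\ne0$.
\end{proof}

Define the polynomials
\begin{equation}\label{eq:ak}
a_k(x)=r^k\,Q^{-\binom{k+1}2}\sum_{B\in\NN_k}x^{\nul B}.
\end{equation}

\begin{cor}\label{cor:moments}
For $0\le k<N$, we have $\Psi_x(L^k)=a_k(x)$.
\end{cor}

\begin{proof}
Let $W$ be arbitrary and put $u=u_W$. By \eqref{eq:XL}, \eqref{eq:master}, and Lemma~\ref{lem:rank one},
\[
\Psi_u(L^k)=\sum_I\sigma_{W_I}(1)\,\lambda_{W_I}^k=\lambda_W^k\sum_I\sigma_{W_I}(1)\,|I|^k.
\]
By \eqref{eq:tuples} and Lemma~\ref{lem:gauss}(a), the last sum is $u^{2k}\avg_{B\in\NN_k}u^{-\rk B}$. Since $|\Lambda'|^k|\NN_k|=Q^{\binom{k+1}2}$, we obtain $\Psi_u(L^k)=a_k(u)$. This holds for infinitely many $u$.
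\end{proof}

\begin{theorem}\label{thm:sparse}
There are $N$ distinct irreducible characters $\chi_\lambda$ of $G$, indexed by $\lambda\in\UU$, such that $\chi_\lambda(c)\ne0$ and
\[
\omega_{\chi_\lambda}(X_a)=\omega_{\chi_\lambda}(L)=\lambda\quad\text{for all }a\in\FF^\times.
\]
Every other irreducible character $\chi$ with $\chi(c)\ne0$ satisfies
\[
\omega_\chi(D(x))=\prod_{u\in\UU}(x-u)\qquad\text{and}\qquad\omega_\chi(L)=0.
\]
\end{theorem}

\begin{proof}
For small $W$, define linear functionals $\widehat\omega_W$ on the center of $\CC G$ recursively by
\[
\Psi_{u_W}=\sum_I\sigma_{W_I}(1)\,\widehat\omega_{W_I}.
\]
By \eqref{eq:master} and induction, $\widehat\omega_W(Y_A)=\omega_W(A)$. By Propositions~\ref{prop:Y} and~\ref{prop:expansion}, $\widehat\omega_W$ is a unital homomorphism. It is therefore $\omega_\chi$ for some $\chi$, which we call $\chi_{\lambda_W}$. Lemma~\ref{lem:rank one} gives its values on $X_a$ and $L$, and these values show that the $N$ characters are distinct.

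On the other hand, \eqref{eq:frobenius} gives $\Psi_{u_W}=\sum_\chi m_\chi\,\omega_\chi(D(u_W))\,\omega_\chi$. Compare the two expansions. The coefficient of $\widehat\omega_W$ is $\sigma_W(1)\ne0$, so $\chi_{\lambda_W}(c)\ne0$. If $\chi$ is not one of the $\chi_\lambda$ and $\chi(c)\ne0$, then $\omega_\chi(D(u))=0$ for all $u\in\UU$. But $\omega_\chi(D(x))$ is monic of degree $N=|\UU|$, so it is the stated product. Its coefficient of $x^{N-1}$ gives $\omega_\chi(Z)=-s$, that is, $\omega_\chi(L)=0$.
\end{proof}

\subsection{Factorizations into reflections}

\begin{proof}[Proof of Main Theorem~\ref{main:length}]
We claim that
\begin{equation}\label{eq:L}
[c]L^\ell=\frac1h\,H_{\ell-N}(\UU)\qquad\text{for all }\ell\ge0.
\end{equation}
Both sides vanish for $\ell<N$. For $\ell=N$, take the coefficient of $x^{N-1}$ in Corollary~\ref{cor:moments} with $k=N-1$. This gives
\[
h\,[c]L^N=[c](L^{N-1}Z)=r^{N-1}Q^{-\binom N2}=1.
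\]
By \eqref{eq:frobenius} and Theorem~\ref{thm:sparse}, we have $[c]L^\ell=\sum_{\lambda\in\UU}m_{\chi_\lambda}\lambda^\ell$ for $\ell\ge1$. So, for $\ell\ge1$, both sides of \eqref{eq:L} satisfy the linear recurrence of order $N$ whose characteristic roots are the elements of $\UU$. They agree for $\ell=1,\ldots,N$, which proves the claim.

Now $F_\ell=[c](hL-s)^\ell$, and the binomial theorem gives the explicit formula. The generating function follows from $\sum_jH_j(\UU)x^j=\prod_u(1-ux)^{-1}$ and
\[
(1-xZ)^{-1}=\frac1{1+sx}\Bigl(1-\frac{hx}{1+sx}\,L\Bigr)^{-1}.\qedhere
\]
\end{proof}

\subsection{Factors with prescribed fixed space dimensions}

With $a_k(x)$ as in \eqref{eq:ak}, define polynomials $P(x,\lambda)$ and $p_k(\lambda)$ by
\[
P(x,\lambda)=\sum_{k=0}^Np_k(\lambda)\,x^{N-k}
=\prod_{u\in\UU}(x-u)+h\sum_{k=0}^{N-1}a_k(x)\sum_{i=0}^{N-k-1}(-1)^ie_i(\UU)\,\lambda^{N-k-i}.
\]

\begin{theorem}\label{thm:ranks}
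For any $k_1,\ldots,k_m\in\{0,\ldots,N\}$, the number of factorizations $c=g_1\cdots g_m$ in $G$ with $\rho(g_i)=k_i$ is
\[
\frac1h\sum_{j\ge N}H_{j-N}(\UU)\cdot[\lambda^j]\,p_{k_1}(\lambda)\cdots p_{k_m}(\lambda).
\]
\end{theorem}

\begin{proof}
Let $E=D(x)-P(x,L)$. We show that $\omega_\chi(E)=0$ whenever $\chi(c)\ne0$. If $\chi$ is not one of the $\chi_\lambda$, this is immediate from Theorem~\ref{thm:sparse}.

For $0\le j<N$, equation \eqref{eq:L} gives
\[
[c]\bigl(L^jP(x,L)\bigr)=\sum_{k=0}^{N-1}a_k(x)\sum_{i=0}^{N-k-1}(-1)^ie_i(\UU)H_{j-k-i}(\UU)=a_j(x),
\]
because the inner sum is $\one_{j=k}$. By Corollary~\ref{cor:moments}, we conclude that $[c](L^jE)=0$. Thus
\[
\sum_{\lambda\in\UU}m_{\chi_\lambda}\lambda^j\,\omega_{\chi_\lambda}(E)=0\qquad(0\le j<N).
\]
The Vandermonde matrix is invertible and $m_{\chi_\lambda}\ne0$, so $\omega_{\chi_\lambda}(E)=0$ as well.

By \eqref{eq:frobenius}, it follows that $[c](R_{k_1}\cdots R_{k_m})=[c]\bigl(p_{k_1}(L)\cdots p_{k_m}(L)\bigr)$. Now apply \eqref{eq:L}.
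\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:ranks}]
The polynomial $a_j(x)$ has degree $j$, and its leading term comes from $B=0$. So for $1\le k\le N$, the polynomial $p_k$ has degree $k$ and leading coefficient
\[
h\,r^{N-k}Q^{-\binom{N-k+1}2}=h\,Q^{(k-1)(N-k)/2}.
\]
When $\sum k_i=N$, only the term $j=N$ survives in Theorem~\ref{thm:ranks}.
\end{proof}

\subsection{Reflections in prescribed conjugacy classes}\label{sec:odd}

\begin{proof}[Proof of Main Theorem~\ref{main:classes}(a)]
There is a homomorphism $\delta\colon G\to\Gamma$ that sends each reflection $g(v,a)$ to the class of $a$. In the unitary case it is the determinant, because $\det g(v,a)=\bar a/a$ and $a\mapsto\bar a/a$ is injective on $\Gamma$. In the orthogonal case with $q$ odd it is the spinor norm. In the other cases $\Gamma$ is trivial. In all of these cases the nonzero elements of $\Lambda$ are trivial in $\Gamma$, so $X_a$ is supported on $\delta^{-1}(a)$.

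Suppose that $j\ge1$ and $a_1\cdots a_j=\delta(c)$ in $\Gamma$. Then replacing $X_{a_1}$ by $\sum_{a\in\Gamma}X_a=\kappa L$ does not change $[c](X_{a_1}\cdots X_{a_j})$. By Theorem~\ref{thm:sparse}, we have $\omega_\chi(LX_a)=\omega_\chi(L^2)$ whenever $\chi(c)\ne0$. Therefore
\[
[c](X_{a_1}\cdots X_{a_j})=\kappa\,[c]L^j=\frac\kappa h\,H_{j-N}(\UU).
\]
For $j=0$ both sides are zero.

Now expand $\prod_iZ_{a_i}=(h/\kappa)^\ell\prod_i(X_{a_i}-\one_{a_i\in\Lambda})$. Exactly $m$ of the $a_i$ lie in $\Lambda$, and omitting any of them leaves the product in $\Gamma$ unchanged. This gives $(h/\kappa)^{\ell-1}S_{\ell,m}$ when $\prod a_i=\delta(c)$. If $\prod a_i\ne\delta(c)$, there are no factorizations.
\end{proof}

For the rest of this subsection, $G=\Sp_{2n}(q)$ with $q$ odd. Write $Z_\pm$ for $Z_a$ with $\eta(a)=\pm1$, and put $\Delta=(Z_+-Z_-)/h$. No homomorphism $\delta$ is available, so we compute $[c]\Delta^b$ using orthogonal spaces $W$ of odd dimension. Let
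\[
\UU'=\bigl\{\pm q^j\sqrt{\eta(-1)q}:0\le j<n\bigr\}.
\]

\begin{lemma}\label{lem:Delta}
For $b\ge0$, we have $[c]\Delta^b=\eta(\det(1-c))\,H_{b-N}(\UU')/h$.
\end{lemma}

\begin{proof}
For a symmetric matrix $B$, let $\eta(B)$ be $\eta$ of the determinant of its nondegenerate part. Equivalently, it is $\eta$ of any nonzero principal minor of size $\rk B$, with $\eta(0)=1$.

Each sequence of pairs $(v_1,a_1),\ldots,(v_b,a_b)$ in $V\times\FF^\times$ determines a pair $(\bv,A)$ with $A$ upper triangular and $A_{ii}=a_i$. Its isometry is $g(\bv,A)=\prod_ig(v_i,a_i)$. Put $B=A-\bv^*\beta\bv$, and define
\[
\Theta_b(x)=\sum\eta(B)\,x^{\nul B},
\]
summed over all such sequences. By \eqref{eq:nullity}, $\Theta_b$ has degree at most $N$.

\emph{Step 1: values on $\UU'$.} For $W$ of odd dimension, define $u_W$ by $u_W^{-1}=\avg_w\psi(w^*\beta'w)$. Evaluating quadratic Gauss sums gives $u_W^2=\eta(-1)|W|$ and $u_W=|I|\,u_{W_I}$. Diagonalizing $B$ shows that Lemma~\ref{lem:gauss}(a) holds with an extra factor $\eta(B)$. As $W$ ranges over the spaces of odd dimension $d<N$, both $u_W$ and $\lambda'_W=\eta(-1)r/u_W$ range over $\UU'$.

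Section~\ref{sec:operators} used no property of $u_W$ other than $u_W=|I|\,u_{W_I}$, so it applies to these spaces. Equation \eqref{eq:rank one} becomes $\Phi_W(a;-r)=-r\eta(a)+h\lambda'_Wn_0$. As in Lemma~\ref{lem:rank one}, we obtain $\omega_W(a)=h\lambda'_W-r\eta(a)$. The proof of Proposition~\ref{prop:duality} shows that $\Theta_b(u_W)$ is the sum of $\Phi_W(A;-r)$ over the invertible upper triangular matrices $A$. By Proposition~\ref{prop:expansion},
\begin{equation}\label{eq:Theta}
\Theta_b(u_W)=\sum_I\sigma_{W_I}(1)\Bigl(\sum_{a\ne0}\omega_{W_I}(a)\Bigr)^b
=\bigl((q-1)h\bigr)^b\sum_I\sigma_{W_I}(1)\,(\lambda'_{W_I})^b.
\end{equation}

\emph{Step 2: the coefficient of $x^N$.} Call this coefficient $\theta_b$. It comes from the sequences with $g(\bv,A)=c$, that is, with $\bv A^{-1}\bv^*\beta=1$. For these, $A^{-1}\bv^*\beta\bv$ is an idempotent with image $\ker B$ and kernel $\ker\bv$. So $\FF^b=\ker B\oplus\ker\bv$, and $\bv$ maps $\ker B$ isomorphically onto $V$. In this decomposition $A=B+\bv^*\beta\bv$ is block diagonal, with blocks equivalent to $\beta$ and to the nondegenerate part of $B$. Hence
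\begin{equation}\label{eq:disc}
\eta(B)=\eta(\det\beta)\prod_i\eta(a_i).
\end{equation}
Since $\sum_a\eta(a)Y_a=(q-1)h\Delta$, we conclude that $\theta_b=\eta(\det\beta)\bigl((q-1)h\bigr)^b[c]\Delta^b$.

\emph{Step 3: the coefficient of $x^{N-1}$.} In $\theta_{b+1}$, the terms with $v_{b+1}=0$ cancel on summing over $a_{b+1}$, by \eqref{eq:disc}. Each remaining term extends a sequence of length $b$ with $\nul B=N-1$. Every such sequence has exactly $q-1$ extensions with product $c$, namely the pairs representing the reflection $g(\bv,A)^{-1}c$. The old matrix $B$ is a principal submatrix of the new one and has the same rank, so $\eta(B)$ is unchanged. Thus
\[
\theta_{b+1}=(q-1)\,[x^{N-1}]\Theta_b(x).
\]

\emph{Step 4: interpolation.} The elements of $\UU'$ sum to $0$. So the polynomial
\[
\Theta_b(x)-\theta_b\prod_{u\in\UU'}(x-u),
\]
which has degree less than $N$, has the same coefficient of $x^{N-1}$ as $\Theta_b$. By Lagrange interpolation, this coefficient is a linear combination of the $\Theta_b(u)$ for $u\in\UU'$, with weights independent of $b$. By \eqref{eq:Theta} and Steps 2 and 3, the sequence $([c]\Delta^b)_{b\ge1}$ satisfies the linear recurrence of order $N$ with characteristic roots $\UU'$.

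This sequence vanishes for $b<N$. For $b=N$, each factorization of $c$ has $B=0$, so $\prod\eta(a_i)=\eta(\det\beta)$ by \eqref{eq:disc}. Hence $[c]\Delta^N=\eta(\det\beta)F_N/h^N=\eta(\det\beta)/h$. Finally, $\beta=J(1-c)^{-1}$ and $\det J$ is a square, so $\eta(\det\beta)=\eta(\det(1-c))$.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:classes}(b)]
By \eqref{eq:XL}, we have $X_\pm=L\pm\Delta$ and $Z_\pm=\frac h2(L-1\pm\Delta)$. By Theorem~\ref{thm:sparse}, $\Delta$ acts as zero for each $\chi_\lambda$, while $L$ acts as zero for every other character that is nonzero at $c$. So monomials divisible by $L\Delta$ contribute nothing to the coefficient of $c$, and neither do constants. Therefore
\[
[c]\prod_iZ_{\eta_i}=\Bigl(\frac h2\Bigr)^\ell\Bigl([c](L-1)^\ell+\sum_b(-1)^{\ell-b}e_b(\eta_1,\ldots,\eta_\ell)\,[c]\Delta^b\Bigr).
\]
The first term in parentheses is $S_{\ell,\ell}/h$ by \eqref{eq:L}. For the second, use Lemma~\ref{lem:Delta} together with
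\[
\sum_iH_i(\UU')x^i=\prod_{j=0}^{n-1}\frac1{1-\eta(-1)q^{2j+1}x^2}
=\sum_{j\ge0}\bigl(\eta(-1)q\bigr)^j\qbin{n+j-1}{j}{q^2}x^{2j}.
\]
Only even $b$ contribute, so the result does not depend on which class is labelled $+1$.
\end{proof}

\section{Further remarks and open questions}\label{sec:remarks}

\subsection{Small examples}

In $\Or^-_4(2)\cong\mathfrak S_5$, the reflections are the transpositions and $c$ is a $5$-cycle. Main Theorem~\ref{main:length} gives the classical values $F_4=5^3$ and $F_6=5^6$. Main Theorem~\ref{main:ranks} with $k_1=k_2=2$ gives the Narayana number $20$.

In $\Sp_4(2)\cong\mathfrak S_6$, the transvections are again the transpositions, and we find $F_5=0$ and $F_6=2\cdot5^6$. Here $5^6$ of the factorizations lie in $\mathfrak S_5$, and Hurwitz's genus-zero formula accounts for the other $5^6$.

\subsection{Reflection subgroups}

In the setting of Main Theorem~\ref{main:classes}(a), let $\Gamma_0$ be a subgroup of $\Gamma$ containing $\delta(c)$. Summing over the classes in $\Gamma_0$ counts the reflection factorizations of $c$ in $\delta^{-1}(\Gamma_0)$. In particular, there are $(|\Gamma_0|h/\kappa)^{N-1}$ shortest ones.

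This covers the kernel of the spinor norm in $\Or^-_{2n}(q)$. It also covers all groups between $\SU_N(q)$ and $\GU_N(q)$, including the irreducible elements of determinant $1$, whose enumeration was left unfinished in \cite[\S3.5]{LV}.

\subsection{The linear case}

The conjecture of \cite[\S3.1]{LV} is also stated for $\GL_N(q)$, where it is known for Singer cycles \cite{LRS,LV}. Our proof of Main Theorem~\ref{main:classes}(a) extends it to all irreducible $c$, as follows.

Take $h=q^N-1$, $\kappa=q-1$, and $\UU=\{1,q,\ldots,q^{N-1}\}$. Let $Z_a$ be the sum of the reflections of determinant $a$, let $X_a=\frac\kappa hZ_a+\one_{a=1}$, and let $L$ be the average of the $X_a$. By \cite[Prop.~4.7, Lem.~4.8, Eq.~(5.5)]{LRS}, $X_a$ acts as $\theta(a)q^{N-1-k}$ for the hook character $\chi^{\theta,(N-k,1^k)}$, where $\theta$ is a character of $\FF_q^\times$. It acts as zero for all other characters that are nonzero at $c$.

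So only the hooks with $\theta=1$ contribute to $[c](LX_{a_2}\cdots X_{a_j})$, which therefore equals $[c]L^j$. These hooks take the value $(-1)^k$ at every irreducible element, so $[c]L^N=1/h$ by \cite[Thm.~1.1]{LRS}. Equation \eqref{eq:L} follows from the recurrence as before. The rest of the proof is unchanged, with $\delta=\det$.

\subsection{The factorization poset}

Order $G$ by setting $g\le g'$ when $\rho(g')=\rho(g)+\rho(g^{-1}g')$, as in \cite{BW}. Main Theorem~\ref{main:ranks} gives the flag $f$-vector of the interval $[1,c]$, in the direction of a question in \cite[\S3.3]{LV}. Reflection length can exceed $\rho$, so this order need not coincide with the absolute order. We have not determined the flag $f$-vector for the latter.

\subsection{Other groups and other elements}

The formula $h^{N-1}$ does not extend to all irreducible reflection groups over finite fields. The monomial subgroup of $\GL_2(5)$ has the Singer cycle $\left[\begin{smallmatrix}0&2\\1&0\end{smallmatrix}\right]$, of order $8$. Each shortest factorization of it uses one of the two diagonal reflections of determinant $2$, in one of two positions. So there are $4$ such factorizations rather than $8$.

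For $\Sp_{2n}(q)$, the set $\UU$ coincides with Lusztig's list of Frobenius eigenvalues on the cohomology of the Coxeter variety \cite{Lusztig}. We have not used this coincidence, and it would be interesting to explain \eqref{eq:L} geometrically. We also leave open the enumeration for reducible elements, and the problem of proving $F_N=h^{N-1}$ bijectively.

\end{document}
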